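\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Finite time blow-up for a class of coercive fourth-order parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that solutions of $\partial_t u+\Delta^2u=\nabla\cdot F(\nabla u)$ with smooth, compactly supported data can blow up in finite time even when the equation is the gradient flow of a convex and coercive energy. In every sufficiently high dimension this happens for $F(\xi)=|\xi|^{p-2}\xi$ with $p$ large, and for every sufficiently steep isotropic $F$. It also happens for smooth monotone nonlinearities of cubic growth arbitrarily close to $|\xi|^2\xi$, with solutions that stay bounded in $\BMO$. The exactly cubic case remains open.
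\end{abstract}

\section{Introduction and main results}

This paper is about the scalar equation
\begin{equation}\label{eq:main}
\partial_t u+\Delta^2u=\nabla\cdot F(\nabla u),\qquad F(\xi)=f(|\xi|)\frac{\xi}{|\xi|},
\end{equation}
on $\R^n$, where $f\in C^1(\R)$ is odd and smooth away from $0$. It originates in continuum models of epitaxial growth \cite{ORS,KSW} and is the $L^2$-gradient flow of
\[
E(u)=\int\frac12|\Delta u|^2+W(|\nabla u|)\dif x,\qquad W'=f .
\]
The standard coercive examples are $F(\xi)=|\xi|^{p-2}\xi$ and $F(\xi)=|\xi|^{p-2}\xi-\xi$ with $p>2$. For smooth data with bounded derivatives, a contraction argument for Duhamel's formula gives a unique maximal mild solution with bounded gradient, which depends continuously on the data. We say that it \emph{blows up} if its existence time $T$ is finite; then $\|\nabla u(t)\|_{L^\infty}\to\infty$ as $t\to T$.

If $f$ is increasing, then $E$ is convex and \eqref{eq:main} generates a contraction semigroup on $L^2$. The basic question is whether its orbits stay regular. King, Stein and Winkler \cite{KSW} developed the variational theory of the coercive problem. For $F(\xi)=|\xi|^2\xi$ the energy is critical when $n=4$. Global regularity is known for $n\le3$, see \cite{LQT,LM}, and \cite{FZ} treats dimension four. Li and Melcher \cite{LM} considered all dimensions and all nonlinearities of cubic growth, in the sense that
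\begin{equation}\label{eq:lip}
|F'(\xi_1)-F'(\xi_2)|\le C(|\xi_1|+|\xi_2|)|\xi_1-\xi_2|,
\end{equation}
and proved global well-posedness for data that are small in $\BMO$. In the coercive cubic case they also proved that large global solutions with VMO data decay and are stable, but the existence of these solutions is a hypothesis. For large data and $n\ge5$ they point to conditional regularity criteria of Serrin type. Blow-up is known for the opposite, non-coercive sign \cite{IMO}. \'Alvarez-Caudevilla and Galaktionov \cite{AG} discussed the possibility of supercritical blow-up for the related stable Cahn--Hilliard equation and left it open. We know of no earlier example of blow-up for \eqref{eq:main} with a coercive energy.

Our first result shows that in high dimensions every sufficiently steep nonlinearity produces singularities.

\begin{theorem}\label{thm:steep}
There is $n_0$, and for each $n\ge n_0$ there is $p_0(n)$, with the following property. Suppose that for some $p\ge p_0(n)$ the function $s^{1-p}f(s)$ is positive and non-decreasing for large $s$. Then there is a radial $u_0\in C_0^\infty(\R^n)$ for which the solution of \eqref{eq:main} blows up at a finite time $T$. If $A(r)$ denotes the large root of $r^2f(A)=A$, then for some $R_0>0$
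\[
|\nabla u(x,t)|\le 2A(\min\{|x|,R_0\}),\qquad
\|\nabla u(t)\|_{L^\infty}\asymp_n A\big((T-t)^{1/4}\big)\quad\text{as }t\to T .
\]
\end{theorem}

This covers $|\xi|^{p-2}\xi$ and $|\xi|^{p-2}\xi-\xi$ for all $p\ge p_0(n)$, with the rate $(T-t)^{-1/(2p-4)}$. For even $p$ these nonlinearities are polynomials. It also covers $W(s)=e^{s^2}-1$. Adding variables on which $u$ does not depend, we get blow-up from bounded smooth data for all $n\ge n_0$ and all $p\ge p_0(n_0)$.

The second result lies inside the class \eqref{eq:lip}.

\begin{theorem}\label{thm:cubic}
Let $k_0\ge2$ and $0<\eps<1$. For every sufficiently large $n$ there are an odd function $f\in C^\infty(\R)$ with
\begin{equation}\label{eq:close}
\Big|\frac{\mathrm d^k}{\mathrm ds^k}\big(f(s)-s^3\big)\Big|\le\eps|s|^{3-k}\qquad(s\neq0,\ 0\le k\le k_0)
\end{equation}
and a radial $u_0\in C_0^\infty(\R^n)$ for which the solution of \eqref{eq:main} blows up at a finite time $T$. It satisfies
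\[
|\nabla u(x,t)|\le\frac{e^{-n/12}}{|x|},\qquad \|\nabla u(t)\|_{L^\infty}\asymp_n(T-t)^{-1/4}\quad\text{as }t\to T.
\]
\end{theorem}

By \eqref{eq:close}, $F$ satisfies \eqref{eq:lip}, and $W$ is convex and comparable to $s^4$. Thus convexity and coercivity cannot replace smallness in the global existence theorem of \cite{LM}. The solution is bounded in $\BMO$ up to time $T$, by Poincar\'e's inequality, so a bound on this critical norm does not allow continuation either.

We do not decide the case $F(\xi)=|\xi|^2\xi$ itself. Theorem \ref{thm:cubic} shows that a proof of its global regularity in all dimensions would have to use a property that is lost under the perturbations \eqref{eq:close}. Our thresholds for $n$ and $p$ are not explicit.

Both theorems come from a linear effect. On radial functions of $x$, written in the variable $|x|^2/2n$, the Laplacian is close to a first derivative when $n$ is large. The biharmonic heat equation then resembles a backward heat equation. As a consequence, a brief flux across a sphere of radius $R$, which we call a \emph{pulse}, sends a wave inwards whose slope is amplified by about $2^{n/4}$. The slope has a \emph{crest} on a sphere of radius about $R/\sqrt n$. If $f$ varies sharply near the slope reached there, the crest releases a new pulse, and the process repeats on smaller and smaller spheres. The sign of the flux is irrelevant, which is why coercivity gives no protection. For Theorem \ref{thm:steep} we keep the cascade going by shooting in the amplitude of $u_0$. For Theorem \ref{thm:cubic} we place a narrow ripple in the graph of $f$ at the level of each crest.

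Singularities from smooth data are known for second-order parabolic systems \cite{SJM,Mooney} and for defocusing dispersive equations \cite{TaoNLW,MRRS,SWZ}. The ideas of a self-replicating cascade and of fitting the nonlinearity to the solution appear in Tao's work \cite{TaoNS,TaoNLW}, and a large exponent is used for the Schr\"odinger equation in \cite{OAI}. In Section 4 we use an elementary case of Yomdin's quantitative Sard theorem \cite{Yomdin}.

Section 2 describes the radial kernel for large $n$. Theorems \ref{thm:steep} and \ref{thm:cubic} are proved in Sections 3 and 4, respectively. We put $\nu=n/2$ and always take $\nu$ large. The constants $c,C>0$ and those implied by $\asymp$ do not depend on $n$ unless they carry a subscript $n$. The symbol $o(1)$ refers to $n\to\infty$. All estimates are uniform in the step of the cascade.

\section{Preliminaries}

\subsection{Radial solutions}

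If $u$ is radial, its slope $v=\partial_ru$ satisfies
\begin{equation}\label{eq:v}
\partial_tv+\cA^2v+\cA f(v)=0,\qquad \cA=-\partial_r\cD,\quad \cD=\partial_r+\frac{n-1}{r}.
\end{equation}
The operator $\cA$ is $-\Delta$ acting on vector fields $v(|x|)x/|x|$. It is positive and self-adjoint in $L^2(r^{n-1}\dif r)$. Let $\Phi(\cdot,t)$ be $-\cA e^{-t\cA^2}$ applied to the unit point mass at $r=1$, and let $\Phi=0$ for $t\le0$. For a measure or function $\mu$ on the half-plane $r>0$ put
\begin{equation}\label{eq:G}
G\mu(r,t)=\int r'^{-3}\,\Phi\Big(\frac r{r'},\frac{t-t'}{r'^4}\Big)\dif\mu(r',t').
\end{equation}
Duhamel's formula says that $v$ is the linear evolution of its data plus $G(f(v))$, where $f(v)$ is set to zero before the initial time.

\begin{lemma}\label{la:basic}
\begin{enumerate}[(i)]
\item Call $\omega(r)>0$ a weight if $\omega$ is non-increasing and $r\omega$ is non-decreasing. If $r^2|g|\le\omega$, then
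\[
|Gg|\le\|\Phi\|_*\,\omega,\qquad \|\Phi\|_*:=\iint|\Phi(r,t)|\,(1+r^{-1})\dif r\dif t.
\]
The same holds with any other kernel in place of $\Phi$.
\item $|\Phi(r,t)|\le r^{1-\nu}t^{-1}$ and $|\Phi(r,t)|\le Crt^{-1}(\nu^3t)^{-\nu/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), substitute $x=r/r'$, $s=(t-t')/r'^4$ and use $\omega(r/x)\le\max\{1,x\}\,\omega(r)$. The Cauchy--Schwarz inequality gives $|\phi(r)|\le r^{1-\nu}\|\cA^{1/2}\phi\|$. Using this at $r$ and, by duality, at $1$, together with $\|\cA^2e^{-t\cA^2}\|\le1/t$, we get the first bound in (ii). The second follows from the Hankel representation
\[
\Phi(r,t)=-r^{1-\nu}\int_0^\infty k^3e^{-tk^4}J_\nu(kr)J_\nu(k)\dif k,
\]
the bound $|J_\nu(x)|\le(x/2)^\nu/\Gamma(\nu+1)$, Stirling's formula and $e^3<32$.
\end{proof}

\subsection{The kernel in high dimensions}

Let $q(z)=\sqrt{1+z^2}$ and $h(z)=q-1-\log\frac{1+q}2$, so that $h(0)=0$ and $zh'(z)=q-1$. We use Debye's formulas \cite[Ch.~10, \S\S7--8]{Olver}. They state that, uniformly in the sector $|\arg z|\le3\pi/8$,
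\begin{equation}\label{eq:debye}
I_\nu(\nu z)=\frac{(ez/2)^\nu e^{\nu h(z)}}{\sqrt{2\pi\nu q}}\big(1+O(\tfrac1\nu)\big),\qquad
K_\nu(\nu z)=\sqrt{\frac{\pi}{2\nu q}}\,\frac{e^{-\nu h(z)}}{(ez/2)^{\nu}}\big(1+O(\tfrac1\nu)\big).
\end{equation}
For $\re\zeta\ge0$ we always write $z=e^{i\pi/4}\zeta^{1/4}$, so $\pi/8\le\arg z\le3\pi/8$. For $1\le a\le\frac32$ define
\begin{gather*}
q_a=a+i\sqrt{3a^2+2a-1},\qquad \theta_a=\frac1{32a^2(1+a)},\qquad \zeta_a=\frac{q_a-1}{4\theta_a},\\
t_a=\nu^{-3}\theta_a,\qquad \kappa(a)=\tfrac12\log(a+a^2)-\tfrac34(a-1).
\end{gather*}
One checks that $(q_a-1)(q_a+1)^2=-1/(4\theta_a)$. Hence the point $z_a$ belonging to $\zeta_a$ satisfies $z_a^2=q_a^2-1$, and $\re z_a^2<0$. We record that
\begin{gather*}
\theta_1=\tfrac1{64},\qquad\theta_{3/2}=\tfrac1{180},\qquad\zeta_1=32i,\qquad z_1^2=-4+4i,\\
\kappa(1)=\tfrac12\log2>\tfrac13,\qquad\kappa(\tfrac32)<0.3,\qquad\kappa(1)-\kappa(a)\asymp(a-1)^2 .
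\end{gather*}

\begin{lemma}\label{la:kernel}
Write $\varrho=\sqrt\nu\,r$. There are $M_a\asymp\nu^2e^{\nu\kappa(a)}$ and $\vartheta_a\in\R$ such that the following holds uniformly in $a$.
\begin{enumerate}[(i)]
\item We have
\[
\Phi(r,t_a+\nu^{-4}\tau)=M_a\,\varrho\,\re\Big[e^{i\vartheta_a+\zeta_a\tau+z_a^2\varrho^2/4}\,(1+o(1))\Big].
\]
The term $o(1)$ and its derivatives in $(\varrho,\tau)$ tend to zero uniformly for $\varrho\le\log\nu$ and bounded $\tau$.
\item Let $0<t\le t_a+\nu^{-4}$, or let $a=1$ and $0<t\le1$. Then
\begin{equation}\label{eq:K1}
|\Phi(r,t)|\le CM_a\Big(\varrho e^{-c\varrho^2}+\frac{e^{-c\nu}\,r}{(r-1)^4+t}\Big),
\end{equation}
and for $r\le2\nu^{-1/4}$
\begin{equation}\label{eq:K2}
\big|(r\partial_r)^l\partial_t^k(\Phi/r)\big|\le C_{lk}M_a\,\nu^{\frac12+4k}\varrho^{2\min\{l,1\}}e^{-c\varrho^2}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: an integral formula.} We have
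\[
2\cA(\lambda+\cA^2)^{-1}=(\cA+i\sqrt\lambda)^{-1}+(\cA-i\sqrt\lambda)^{-1}.
\]
The Green function of $\cA+k^2$ with pole at $1$ is $r^{1-\nu}I_\nu(kr_-)K_\nu(kr_+)$, where $r_-=\min\{r,1\}$ and $r_+=\max\{r,1\}$. We invert the Laplace transform on the line $\lambda=\nu^4\zeta$, $\zeta=\re\zeta_a+iy$ (for $a=1$, as a limit). The two resolvents give conjugate contributions, so for $r\ne1$
\begin{equation}\label{eq:laplace}
\Phi(r,t)=-\frac{\nu^4}{2\pi}\re\int_\R e^{\nu^4\zeta t}\,r^{1-\nu}I_\nu(\nu zr_-)K_\nu(\nu zr_+)\dif y .
\end{equation}

\emph{Step 2: the saddle point.} Since $\zeta=-(q^2-1)^2$,
\[
h_\zeta=\frac{q-1}{4\zeta}=-\frac1{4(q-1)(q+1)^2}.
\]
On a vertical line, $\re h$ is stationary exactly where $h_\zeta$ is real. For $q=a+ib$ with $a,b>0$ this means $b^2=3a^2+2a-1$. Then $h_\zeta=\theta_a$ and $\re\zeta=8a^2(a^2-1)$. So $\zeta_a$ is the only stationary point on its line. Moreover $\re q\ge c(1+|z|)$, $h(0)=0$, and
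\[
\gamma_a:=-\re h(z_a)=1-a+\tfrac12\log(a+a^2)\ge0.16 .
\]
Therefore $-\re h$ has its strict maximum on the line at $\zeta_a$. Outside a neighbourhood of $\zeta_a$ it is at most $\gamma_a-c(1+|z|)$. Differentiating $h_\zeta(\zeta_a)=\theta_a$ in $a$ gives $h_{\zeta\zeta}=\theta_a'/\zeta_a'$. This has negative real part, so the maximum is non-degenerate. Finally, $\theta_a\re\zeta_a+\gamma_a=\kappa(a)$.

\emph{Step 3: small $r$.} Write $I_\nu(x)=(x/2)^\nu\mathcal J(x)/\Gamma(\nu+1)$. The function $\mathcal J$ is even and entire, and $|\mathcal J(x)|\le e^{|x|}$. It equals $\prod(1+x^2/j_k^2)$, where the zeros $j_k$ of $J_\nu$ exceed $\nu$ and $\sum j_k^{-2}=1/(4\nu+4)$ \cite[Ch.~15]{Watson}. Hence, for bounded $z$ and complex $|\varrho|\le3\nu^{1/4}$,
\[
\mathcal J(\nu zr)=\exp\big(z^2\varrho^2/4+O((1+|\varrho|^4)/\nu)\big).
\]
By \eqref{eq:debye}, the integrand in \eqref{eq:laplace} at $t=t_a+\nu^{-4}\tau$ is
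\[
\frac{r}{2\nu\sqrt q}\,e^{\nu(\theta_a\zeta-h(z))}\,e^{\zeta\tau}\mathcal J(\nu zr)\big(1+O(\tfrac1\nu)\big),
\]
with an error that does not depend on $(r,\tau)$. Laplace's method, applied on $|\zeta-\zeta_a|\le\nu^{-2/5}$, gives the asymptotics of the integral claimed in (i). It does so for complex $|\varrho|\le2\log\nu$ and also with extra factors $\zeta^k$, which yields the derivatives.

For \eqref{eq:K2} we integrate absolute values, noting that $|e^{\zeta\tau}|\le C$ under the assumptions of (ii). This gives the case $l=0$, also for complex $\varrho$ with $|\varrho|\le2$ or $|\arg\varrho|\le c$. Cauchy's estimates and evenness in $\varrho$ give the case $l\ge1$.

\emph{Step 4: all $r$.} By \eqref{eq:debye},
\[
|\Phi|\le C\nu^3r\,e^{\nu\theta_a\re\zeta_a}\int e^{\nu H(r,z)}\dif y,\qquad
H=\begin{cases}\re(h(rz)-h(z)),&r<1,\\ \re(h(z)-h(rz))-2\log r,&r>1.\end{cases}
\]
Let $r\le r_0$, a small constant. Near $\zeta_a$ we have $\re h(rz)\le-cr^2$, and elsewhere $|h(rz)|\le Cr|z|$. So Step 2 gives \eqref{eq:K1} for these $r$, and also $H(r_0,z)\le\gamma_a-c$.

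The set $\{Z:\re\sqrt{1+Z}<1\}$ is the inside of a parabola through $0$. Since $r\partial_r\re h(rz)=\re q(rz)-1$, the function $r\mapsto\re h(rz)$ has no interior maximum. For $r_0\le r<1$ it follows that $H\le\max\{H(r_0,z),0\}\le\gamma_a-c$. In this range we also have $H\le-c|z|(1-r)$ for large $|z|$. For $r>1$ we have $H\le-c|z|(r-1)$. Hence $|\Phi|\le CM_ae^{-c\nu}r(r-1)^{-4}$ for $r\ge r_0$. This implies \eqref{eq:K1} if $|r-1|\ge1/\nu$. If $|r-1|<1/\nu$, we combine it with $|\Phi|\le C/t$ from Lemma \ref{la:basic}.
\end{proof}

By Lemma \ref{la:basic}(ii), the times $t\ge\nu^{-3}$ contribute at most $C$ to $\|\Phi\|_*$; for $r\ge1$ use the geometric mean of the two bounds. Together with \eqref{eq:K1} this shows that $\|\Phi\|_*<\infty$.

\subsection{The crest of a wave}

Put $\ell=\nu^{-5}$ and $Q(R,T)=\{|r-R|<\ell R,\ |t-T|<\ell R^4\}$. The box $kQ$ is obtained by replacing $\ell$ with $k\ell$. The wave produced by a pulse oscillates in time. We select a crest that is higher, by a definite margin, than everything before it.

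\begin{lemma}\label{la:crest}
Let $\beta=\nu^{-1/8}$ or $\beta=\nu^{-1/2}$. There are $t_*=(1+o(1))t_1$ with $t_*\le t_1-\nu^{-4}$, and $M_*\in\R$ with $ce^{-C\nu\beta^2}M_1\le|M_*|\le CM_1$, with the following property. Let $\pi$ be a signed measure on $Q=Q(1,0)$ of total mass $1$ and total variation $O(1)$. Put
\[
P_\pi=G\pi/M_*,\qquad\tau=\nu^4(t-t_*),\qquad\Omega=\{r\le\nu^{-1/4},\ \tau\le\tfrac1{32}\}.
\]
\begin{enumerate}[(i)]
\item $P_\pi/\varrho\to\sqrt{2e}\,e^{-\varrho^2}\cos(32\tau+\varrho^2-\frac12)$ with all derivatives, uniformly for bounded $(\varrho,\tau)$.
\item On $\Omega$ we have $|(r\partial_r)^l\partial_\tau^kP_\pi|\le C_{lk}\varrho$. If $r\ge\nu^{-1/4}$, $\tau\le\frac1{32}$ and $(r,t)\notin2Q$, then $|P_\pi|\le e^{-c\sqrt\nu}/r$.
\item Let $\sup_\Omega|Y|=o(\beta)$, and let $Y\to0$ in $C^2$ near $(\varrho,\tau)=(2^{-1/2},0)$. Then $P_\pi+Y$ has a non-degenerate maximum point that tends to $(2^{-1/2},0)$, with value $H\to1$, and
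\[
|P_\pi+Y|\le H\big(1-c\min\{d^2,\beta\}\big)\quad\text{on }\Omega .
\]
Here $d$ is the distance from that point in the variables $(\varrho,\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(r_*,t_*)$ maximize $e^{\beta\nu^4(t_1-t)}|\Phi(r,t)|$ over $r\le\frac12$, $0\le t\le t_1-\nu^{-4}$, and put $M_*=\Phi(r_*,t_*)$. By Lemma \ref{la:kernel}(i) the maximum is at least $cM_1$. By \eqref{eq:K1} the function is $o(M_1)$ for $t\le t_{3/2}$, and at $t=t_a$ it is at most
\[
CM_1\exp\big(C\nu\beta(a-1)-c\nu(a-1)^2\big).
\]
So $t_*=t_a$ with $a-1\le C\beta$. For bounded $(\varrho,\tau)$ we therefore have
\[
\Phi/M_a=\varrho e^{-\varrho^2}\cos(32\tau+\varrho^2+\vartheta_a)+o(1).
\]
Comparison with bounded $\tau\le0$ gives $|M_*|\ge(1-o(1))M_a/\sqrt{2e}$. In view of \eqref{eq:K1}, this forces $\nu r_*^2\to\frac12$, $|\cos(\frac12+\vartheta_a)|\to1$ and $|M_*|/M_a\to1/\sqrt{2e}$.

Averaging over $\pi$ in \eqref{eq:G} changes $r$ by a factor $1+O(\ell)$ and, for $|t|\le1$, changes $\tau$ by $O(1/\nu)$. So (i) and (ii) follow from Lemma \ref{la:kernel}, and $P_\pi=\Phi/M_*+O(1/\nu)$ on $\Omega$. For $|\tau|\le\frac1{32}$, the modulus of the limit of $P_\pi$ has a single, non-degenerate maximum, and large $\varrho$ is controlled by \eqref{eq:K1}. For $\tau\le-\frac1{32}$ the choice of $(r_*,t_*)$ gives $|\Phi/M_*|\le e^{-\beta/32}$. This proves (iii).
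\end{proof}

If $\mu$ is a pulse on $Q(R,T)$ with mass $m$ and variation $O(|m|)$, then $G\mu=mM_*R^{-3}P_\pi$ in the rescaled variables $\varrho=\sqrt\nu\,r/R$ and $\tau=\nu^4((t-T)R^{-4}-t_*)$. We call the point in (iii) the \emph{crest} of the perturbed wave. In both constructions $T_0=0$, $Q_i=Q(R_i,T_i)$, and $(R_{i+1},T_{i+1})$ is the crest produced by a pulse on $Q_i$. Thus
\begin{equation}\label{eq:geom}
R_{i+1}=(1+o(1))\,n^{-1/2}R_i,\qquad T_{i+1}=T_i+\big(t_*+o(\nu^{-4})\big)R_i^4 .
\end{equation}
Two consequences will be used repeatedly. In the variables of step $i$, we have $d\ge c\ell$ outside $\frac12Q_{i+1}$. Also, for $j>i$, all times between $T_{i+1}$ and $T_j+t_1R_j^4$ have $\tau=o(1)$, so Lemma \ref{la:crest} continues to apply to the earlier waves.

\section{Blow-up for steep nonlinearities}

\subsection{A local energy estimate}

While a pulse is being released, the equation is not a small perturbation of a linear one. The following estimate, which does not involve $f'$, handles this phase.

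\begin{lemma}\label{la:local}
Let $Q=Q(1,0)$, and intersect all boxes with $\{t\le t'\}$ for some $t'$. Let $f>0$ on $[\frac12,2]$ and $W(s)=\int_{1/2}^sf$. Suppose that on $5Q$ the function $v$ solves \eqref{eq:v} with $\frac12\le v\le2$, and that $V_t+\cA^2V=0$ with $|V_t|\le\nu^3$. Then $y=v-V$ satisfies
\[
\sup_{2Q}y^2\le\nu^C\Big(\iint_{5Q}f(v)\dif r\dif t+\sup_{5Q\setminus2Q}\big(y^2+f(v)^2+W(v)\big)\Big).
\]
\end{lemma}

\begin{proof}
By interior regularity $v$ is smooth in $5Q$. We integrate with respect to $r^{n-1}\dif r$ and note that $r^{n-1}\asymp1$ there. Let $\chi$ be a cutoff function supported in $4Q$ and equal to $1$ on $3Q$. With $J=\cD(\cA y+f(v))$ the equation reads $y_t=J_r$. Integration by parts gives
\begin{multline*}
\frac{\mathrm d}{\mathrm dt}\int\chi^4\Big(\frac12|\cD y|^2+W(v)\Big)+\int\chi^4J^2
=\int(\chi^4)_t\Big(\frac12|\cD y|^2+W(v)\Big)+\int\chi^4f(v)V_t\\
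+\int J\Big[\cD\big((\chi^4)_r\cD y\big)-(\chi^4)_r\big(\cA y+f(v)\big)\Big].
\end{multline*}
The bracket contains a factor $\chi^2$, so $J$ can be absorbed. Hence
\[
\sup_t\int\chi^4|\cD y|^2\le\nu^C\iint_{4Q}f(v)+\nu^C\iint_{4Q\setminus3Q}\big(y^2+y_r^2+y_{rr}^2+f(v)^2+W(v)\big).
\]
Next let $\tilde\chi$ be supported in $5Q\setminus2Q$ and equal to $1$ on $4Q\setminus3Q$. Testing $y_t+\cA^2y+\cA f(v)=0$ with $\tilde\chi^4y$ and interpolating $y_r$ gives the Caccioppoli inequality
\[
\iint_{4Q\setminus3Q}(y_r^2+y_{rr}^2)\le\nu^C\iint_{5Q\setminus2Q}\big(y^2+f(v)^2\big).
\]
It remains to integrate $(r^{n-1}y)_r=r^{n-1}\cD y$ from $r=1-3\ell$.
\end{proof}

\subsection{The cascade}

We take $\beta=\nu^{-1/8}$ in Lemma \ref{la:crest}, so that $|M_*|\ge e^{\nu/3}$, and put $\eta=\nu^{-11}$. We first fix $n$, then take $p$ large depending on $n$, and then take $R_0$ small depending on $f$. The hypothesis of Theorem \ref{thm:steep} then gives $f>0$ on $[A(R_0)/2,\infty)$ and, for $r'\le r\le R_0$,
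\begin{gather}
1\le A(r')/A(r)\le(r/r')^{2/(p-2)},\label{eq:A}\\
\begin{aligned}
r^2|f(s)|&\le(1-\eta)^{p-1}A(r)&&\text{if }|s|\le(1-\eta)A(r),\\
r^2|f(s)|&\ge(1+\eta)^{p-1}A(r)&&\text{if }|s|\ge(1+\eta)A(r).
\end{aligned}\label{eq:wall}
\end{gather}
Write $A_i=A(R_i)$ and $T_i^+=T_i+2\ell R_i^4$. By \eqref{eq:geom} and \eqref{eq:A} we have $A_i\le A_{i+1}\le(1+\eta)A_i$, and
\[
\omega_j(r)=A\big(\min\{\max\{r,R_j\},R_0\}\big)
\]
is a weight. For a measure $\mu_i$ of one sign on $Q_i$ define its \emph{strength} $a_i$ and its wave $w_i$ by
\[
a_i=\frac{|M_*|\,|\mu_i|(Q_i)}{A_iR_i^3},\qquad w_i=G\mu_i=\pm a_iA_iP_{\pi_i},
\]
and let $V_j=w_0+\dots+w_j$.

Suppose $a_0,\dots,a_i\in[\frac12,2]$. By Lemma \ref{la:crest}(ii), $|V_{i-1}|\le CA_ir/R_i\le C\nu^{-1/4}A_i$ on the region $\Omega$ of step $i$, and the same holds for its derivatives $(r\partial_r)^l\partial_\tau^k$. So Lemma \ref{la:crest}(iii) applies, and $V_i$ has a crest $(R_{i+1},T_{i+1})$. Its relative height is
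\begin{equation}\label{eq:height}
H_{i+1}:=|V_i(R_{i+1},T_{i+1})|/A_{i+1}=a_i+o(1).
\end{equation}

Let $\mu_0$ be the positive point mass at $(R_0,0)$ with strength $a_0\in[\frac12,2]$. We start the equation at time $T_0^+$. At that time $w_0$ is the radial derivative of $a_0$ times a fixed Schwartz function. Cutting this function off far away gives $u_0\in C_0^\infty$, whose linear evolution has slope within $e^{-\nu}A_0$ of $w_0$ for all later times. The number $a_0$ is our shooting parameter.

\begin{proposition}\label{prop:steep}
There are compact intervals $[\frac12,2]=I_0\supset I_1\supset\cdots$ such that for $a_0\in I_j$ the solution exists up to time $T_j^+$ and the following holds.
\begin{enumerate}[(a)]
\item For $1\le i\le j$, the point $(R_i,T_i)$ is the crest of $V_{i-1}$ and $|H_i-1|\le3\eta$. The pulse $\mu_i=1_{Q_i}f(v)$ has one sign, and $a_i\in[\frac12,2]$.
\item $|v|\le(1-\eta)\omega_j$ outside $Q_1\cup\dots\cup Q_j$, and $|v-V_{i-1}|\le\eta\,\omega_i$ for $T_{i-1}^+\le t\le T_i^+$, $1\le i\le j$.
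\item These objects depend continuously on $a_0$, and $a_j$ maps $I_j$ onto $[\frac12,2]$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:K1} with $a=\frac32$, a pulse on $Q_i$ of strength at most $3$ produces a wave $w$ with
\begin{equation}\label{eq:young}
|w|\le e^{-c\nu}A_i\min\{1,R_i/r\}\le e^{-c\nu}\omega_i\qquad\text{for }t\le T_i^+\text{, outside }2Q_i .
\end{equation}
This settles the case $j=0$. Assume the statement for $j$. By \eqref{eq:height} and (c), $H_{j+1}$ maps some compact interval $I'\subset I_j$ onto $[1-3\eta,1+3\eta]$. Let $a_0\in I'$, and write $Q=Q_{j+1}$ and $\omega=\omega_{j+1}$.

\emph{Step 1: the linear part.} We claim that
\begin{equation}\label{eq:lin}
|V_j|\le(1-2\eta)\,\omega\qquad\text{for }T_j^+\le t\le T_{j+1}^+\text{, outside }Q .
\end{equation}
If $r\ge\nu^{-1/4}R_k$, then $|w_k|\le2e^{-c\sqrt\nu}A_kR_k/r$ by Lemma \ref{la:crest}(ii). This proves the claim for $r\ge\nu^{-1/4}R_0$. Otherwise let $i\le j$ be the largest index with $r\le\nu^{-1/4}R_i$. Then $\omega(r)\ge A_i$, and the waves with $k>i$ add up to at most $e^{-c\sqrt\nu}A_i$. The point $(r,t)$ is not in $Q_{i+1}$, so Lemma \ref{la:crest}(iii) gives
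\[
|V_i|\le(1+3\eta)(1-c\ell^2)(1+\eta)A_i .
\]
Since $\eta=o(\ell^2)$, \eqref{eq:lin} follows. By the same lemma, $|V_j|=(1+o(1))A_{j+1}$ and $|\partial_tV_j|\le C\nu^2A_{j+1}R_{j+1}^{-4}$ on $5Q$.

\emph{Step 2: the nonlinear part.} For $t'\le T_{j+1}^+$ in the interval of existence, let $a(t')$ be the strength of $1_{Q\cap\{t\le t'\}}|f(v)|$. We claim that, as long as $a(t')\le3$,
\begin{equation}\label{eq:boot}
|v-V_j|\le\eta\,\omega\qquad\text{for }T_j^+\le t\le t' .
\end{equation}
We assume \eqref{eq:boot} and improve $\eta$ to $e^{-c\nu}$. Write
\[
v=V_j+G(1_Qf(v))+\mathcal E .
\]
Here $\mathcal E$ consists of the truncation error of the data and the contribution of $f(v)$ outside all the boxes. Outside the boxes $|v|\le(1-\eta)\omega$, by (b), \eqref{eq:lin} and \eqref{eq:boot}, so \eqref{eq:wall} applies. For sources in $r\le R_0$ we use Lemma \ref{la:basic}(i). For sources in $r>R_0$ we use $\|\nabla^2e^{-t\Delta^2}\|_{L^\infty\to L^\infty}\le C_nt^{-1/2}$ and $t'\le R_0^4$. For large $p$ we obtain
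\[
|\mathcal E|\le\big(e^{-\nu}+C_n(1-\eta)^{p-1}\big)\omega\le2e^{-\nu}\omega .
\]
At $t'=T_j^+$ this uses only (b), so \eqref{eq:boot} holds initially. Together with \eqref{eq:young} it gives the improvement outside $2Q$.

Inside $2Q$, rescale so that $R_{j+1}=A_{j+1}=1$ and $T_{j+1}=0$. Since $f$ is odd, we may assume $V_j>0$ on $5Q$. Then $\frac12\le v\le2$ on $5Q$, so $f(v)>0$ there. On $5Q\setminus Q$ both $f(v)$ and $W(v)$ are at most $(1-\eta)^{p-1}\le e^{-\nu}$, while $\iint_Qf(v)\le3/|M_*|$. Lemma \ref{la:local} gives $|v-V_j|\le e^{-c\nu}$ on $2Q$. The claim follows by continuity in time.

\emph{Step 3: shooting.} Put $\bar a=\min\{3,\sup_{t'}a(t')\}$. By continuous dependence, $\bar a$ is a lower semicontinuous function of $a_0\in I'$. If $\bar a<3$, then \eqref{eq:boot} shows that the solution exists beyond $T_{j+1}^+$, so $\bar a$ is continuous at that parameter. Hence $\bar a$ is continuous on $I'$.

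If $H_{j+1}=1-3\eta$, then \eqref{eq:boot} gives $|v|\le(1-\eta)A_{j+1}$ on $Q$. By \eqref{eq:wall}, $\bar a\le C_n(1-\eta)^{p-1}<\frac12$. If $H_{j+1}=1+3\eta$ and $\bar a<3$, then $|v|\ge(1+\eta)A_{j+1}$ on a fraction $c_n$ of $Q$. This would give $\bar a\ge c_n(1+\eta)^{p-1}>3$, so $\bar a=3$ in this case. Therefore $\bar a$ maps some compact interval $I_{j+1}\subset I'$ onto $[\frac12,2]$. On this interval $a_{j+1}=\bar a$, and (a)--(c) hold.
\end{proof}

\textbf{Proof of Theorem \ref{thm:steep}.} Take $a_0\in\bigcap_jI_j$. By \eqref{eq:geom} the times $T_j$ increase to a finite limit $T$, and the solution exists for $t<T$. Let $j\ge1$ and $T_j^+\le t\le T_{j+1}^+$. Then $T-t\asymp_nR_j^4$ and $|v|\le2\omega_{j+1}$. Also $|V_j(R_j,t)|=(1+o(1))A_j$, so $|v(R_j,t)|\ge A_j/2$. Since $A_j\to\infty$, the solution blows up at $T$. The stated bounds follow from \eqref{eq:A}. \qed

\section{Blow-up under cubic growth}

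\subsection{Main idea}

Under cubic growth the height of the crests must increase like $1/R_j$. Each wave therefore sweeps across the levels at which the earlier pulses were released, and it must not release unwanted pulses there. We add to $s^3$ narrow ripples with many vanishing moments. Such a ripple has a net effect where the solution has a crest at its level, but almost none where the solution crosses that level transversally. The cubic term itself turns out to be too smooth in time to be amplified.

We take $\beta=\nu^{-1/2}$ in Lemma \ref{la:crest}, so that $|M_*|\asymp M_1$. Let $\delta=\nu^{-B}$, where $B$ is a large absolute constant, and let $L=4+(k_0+1)B$. Fix $\Psi\in C_0^\infty(-1,1)$ with $\Psi^{(59)}(0)=1$. Then $\varphi=\Psi^{(60)}$ satisfies $\int_{-\infty}^0\varphi=1$. We shall solve \eqref{eq:v} with the nonlinearity $g/M_*$, where $g$ is odd and
\begin{equation}\label{eq:g}
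g(s)=\operatorname{sgn}(M_*)\,\nu^Ls^3+\sum_{i\ge1}\phi_i(s),\qquad
\phi_i(s)=\frac{c_iA_i^3}{\delta}\,\varphi\Big(\frac{s-A_i}{\delta A_i}\Big)\quad(s\ge0).
\end{equation}
The numbers $0<c_i\le\nu^3$ and the levels $A_i$, with $A_{i+1}\asymp\sqrt\nu A_i$, will be chosen inductively. We write $g_j$ for the function \eqref{eq:g} with only the first $j$ ripples.

\subsection{The smooth part of the kernel}

Let $\chi_1$ be a cutoff function equal to $1$ on $[0,\frac12]$ and supported in $[0,1]$. Let $\chi_2$ be equal to $1$ on $[\frac1{180},1]$ and supported in $[\frac1{200},2]$. Put
\[
\Phi^s=\chi_1(\nu^{1/4}r)\,\chi_2(\nu^3t)\,\Phi .
\]
Let $\cH=G/M_*$, and let $\cH^s$ be the same operator with $\Phi^s$ in place of $\Phi$. We measure smoothness by the scale-invariant vector fields $D=(r\partial_r,\ \nu^{-3}r^4\partial_t)$. The symbol $D^\alpha$ stands for a product of $|\alpha|$ of them. By \eqref{eq:K2},
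\begin{equation}\label{eq:Ks}
|(r\partial_r)^l\partial_t^k\Phi^s|\le C_{lk}M_1\nu^{\frac12+4k}\,r .
\end{equation}

\begin{lemma}\label{la:smooth}
Let $\omega$ be a weight and let $r^2|\psi|\le\omega$.
\begin{enumerate}[(i)]
\item $|(\cH-\cH^s)\psi|\le e^{-c\sqrt\nu}\omega$ and $|D^\alpha\cH^s\psi|\le C_\alpha\nu\,\omega$.
\item If $r^2|D^\alpha\psi|\le\omega$ for all $|\alpha|\le k$, then $|\cH^s\psi|\le C_k\nu^{1-k}\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma \ref{la:basic}(i) throughout. The kernel $\Phi-\Phi^s$ vanishes unless $t\ge\nu^{-3}$, $t\le t_{3/2}$ or $\varrho\ge\frac12\nu^{1/4}$. The first region contributes at most $C$ to $\|\Phi-\Phi^s\|_*$. For the other two we use \eqref{eq:K1} with $a=\frac32$ and $a=1$. This gives $\|\Phi-\Phi^s\|_*\le e^{-c\sqrt\nu}M_1$. On the support of $\Phi^s$ we have $\nu^{-3}r^4\le\nu^{-4}$, so \eqref{eq:Ks} gives the second bound in (i).

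For (ii), consider \eqref{eq:laplace} with $a=1$ and $r\le\nu^{-1/4}$. The range $|y-32|\ge1$ contributes $O(e^{-c\nu}M_1r)$. The rest is the $k$-th time derivative of a function bounded by $CM_1\nu^{\frac12-4k}r$. We integrate by parts $k$ times in $s=(t-t')/r'^4$. Each derivative of $\chi_2(\nu^3s)\psi(r',t-sr'^4)$ costs only a factor $\nu^3$.
\end{proof}

\subsection{Transversality}

A \emph{chain} of length $j$ consists of signed measures $\mu_i$ on $Q_i$, $0\le i\le j$, with the following properties. The mass of $\mu_i$ is $m_i\sqrt\nu R_i^2$ with $m_i\in[1,2]$, and its variation is at most $1+\|\varphi\|_{L^1}$ times its mass. The measure $\mu_0$ is a point mass at $(R_0,T_0)=(1,0)$ with $m_0=1$. The point $(R_{i+1},T_{i+1})$ is the crest of
\[
V_i=w_0+\dots+w_i,\qquad w_k=\cH^s\mu_k .
\]
This crest exists by Lemma \ref{la:crest}(iii), because $V_i=m_i\sqrt\nu R_i^{-1}(P_{\pi_i}+Y)$ with $Y=O(\nu^{-3/4})$ on $\Omega$ and in $C^2$ near $(2^{-1/2},0)$. Put
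\[
A_{i+1}=V_i(R_{i+1},T_{i+1}),\qquad S_i=T_i+t_1R_i^4 .
\]
Then $A_{i+1}R_{i+1}\in[\frac12,2]$. Since $t_*\le t_1-\nu^{-4}$, we have $S_{i+1}\le S_i$. The wave $w_i$ is supported in $\{r\le2\nu^{-1/4}R_i,\ t\ge T_i\}$. From \eqref{eq:K2} and Lemma \ref{la:crest}(iii) we get
\begin{gather}
|V_j|\le C\min\{1/r,\ 1/R_{j+1}\},\label{eq:Vbound}\\
|V_j|\le(1-c\ell^2)A_{j+1}\qquad\text{for }t\le S_{j+1}\text{, outside }\tfrac12Q_{j+1}.\label{eq:gap}
\end{gather}

We call the chain \emph{transversal} if the following holds for $1\le i\le j$. At every point $(r,t)\notin Q_i$ with
\begin{equation}\label{eq:level}
t\le S_j,\qquad rA_i\ge\delta^{0.9},\qquad\big||V_j|-A_i\big|\le\delta^{1/2}A_i,
\end{equation}
there is a number $N\ge A_i$ such that
\begin{equation}\label{eq:trans}
|DV_j|\ge\delta^{0.47}N,\qquad|D^\alpha V_j|\le C_1N\quad(1\le|\alpha|\le61).
\end{equation}
The absolute constant $C_1$ is determined in the next proof. The chain of length $0$ is trivially transversal.

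\begin{lemma}\label{la:sard}
Let a transversal chain of length $j-1$ be given, and let $\mu_j$ be given up to the factor $m_j$. Then $m_j\in[1,2]$ can be chosen so that the chain of length $j$ is transversal.
\end{lemma}

\begin{proof}
Rescale so that $(R_j,T_j)=(1,0)$, and write $m=m_j$ and $\tau=\nu^4t$. Let $\Sigma=\{r\le2\nu^{-1/4},\ 0\le t\le t_1\}$. For $t\le t_1$ and outside $\Sigma$ we have $V_j=V_{j-1}$. There the condition is inherited if $i<j$, and it is void by \eqref{eq:gap} if $i=j$.

On $\Sigma$ write $V_j=rU$ with $U=b+mZ$, where $rb=V_{j-1}$ and $mrZ=w_j$. By Lemma \ref{la:crest}(i),
\[
b=\tfrac12m_{j-1}\sqrt{2e}\cos\tfrac12+o(1)\ge\tfrac12 .
\]
By \eqref{eq:K2},
\begin{equation}\label{eq:bZ}
|(r\partial_r)^l\partial_\tau^kb|\le C_{lk}\nu^{-2k}r^{2\min\{l,1\}},\qquad
|(r\partial_r)^l\partial_\tau^kZ|\le C_{lk}\,\nu\,\varrho^{2\min\{l,1\}}e^{-c\varrho^2}.
\end{equation}
Hence $|D^\alpha U|\le C_\alpha\nu^2r^2$ for $|\alpha|\ge1$. At a point satisfying \eqref{eq:level}, the upper bound in \eqref{eq:trans} therefore holds with $N=A_i+\nu^2r^3$. If $A_i\ge C_2\nu^2r^3$ with $C_2$ large, then $|r\partial_rV_j|\ge|V_j|-C\nu^2r^3\ge N/4$, as required. It remains to treat the points where
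\begin{equation}\label{eq:rest}
\delta^{0.9}/r\le A_i\le C_2\nu^2r^3 .
\end{equation}
At these points $r\ge\delta^{1/4}$, and only $O(B)$ indices $i$ occur.

Put $\sigma=\delta^{0.01}$. Call $m$ \emph{bad} if
\begin{equation}\label{eq:bad}
|U+rU_r|+|U_\tau|\le\sigma
\end{equation}
at some point of $\Sigma$ satisfying \eqref{eq:level} and \eqref{eq:rest}. If $m$ is not bad, then at all such points
\[
|DV_j|\ge c\sigma r^5\ge c\sigma\nu^{-3}\delta^{0.45}N\ge\delta^{0.47}N .
\]
So it suffices to show that the bad values have measure less than $1$.

Consider a point where \eqref{eq:bad} holds. Since $b\ge\frac12$, we have $|Z|+|rZ_r|\ge\frac15$ there. By \eqref{eq:bZ}, and by \eqref{eq:K2} with $a=\frac54$, this forces $\varrho\le C\sqrt{\log\nu}$ and $t=t_a$ for some $a\in[1,\frac54]$. In particular the cutoffs in $\Phi^s$ equal $1$ nearby. Lemma \ref{la:kernel}(i) gives, for some $\Lambda>0$ and $\vartheta\in\R$,
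\[
Z=\Lambda(\cos\vartheta+o(1)),\qquad Z_\tau=\Lambda\big(\re(\zeta_ae^{i\vartheta})+o(1)\big),\qquad|rZ_r|\le C\Lambda\log\nu .
\]
Thus $\Lambda\ge c/\log\nu$. Since $\im\zeta_a\ge32$, we also have $\Lambda\le C(|Z|+|Z_\tau|)$. But $|Z_\tau|\le C\nu^{-2}$ by \eqref{eq:bZ} and \eqref{eq:bad}. We conclude that $|Z|\ge c/\log\nu$.

Let $A=\pm A_i$ have the sign of $V_j$ at this point. Consider $\Theta=(A/r-b)/Z$ as a function of $X=(\log r,\tau)$; it does not depend on $m$. We have $m-\Theta=(U-A/r)/Z$ and $|U-A/r|\le\delta^{0.4}$. With \eqref{eq:bad} this gives
\[
|\Theta-m|\le\sigma^2,\qquad|\nabla\Theta|\le\nu\sigma .
\]
Cover the range $\delta^{1/4}\le r\le1$, $0\le\tau\le\nu$ by at most $\nu^2/\sigma$ squares of side $\sqrt\sigma$ in the variable $X$. On a square containing a point as above, $|Z|\ge1/\nu$, and so $\|\Theta\|_{C^3}\le\nu^C$ with $C$ independent of $B$. For two such points $X,X'$ of one square, belonging to the same $A$, the trapezoidal rule gives
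\[
|\Theta(X)-\Theta(X')|\le\tfrac12|\nabla\Theta(X)+\nabla\Theta(X')|\,|X-X'|+\nu^C|X-X'|^3\le\nu^C\sigma^{3/2}.
\]
Summing over the squares and the levels, we see that the bad values have measure at most $\nu^C\sqrt\sigma$. This is less than $1$ if $B$ is large.
\end{proof}

\subsection{The nonlinear solution}

We start the equation at time $2\ell$. As in Section 3, we obtain $u_0\in C_0^\infty$ by truncating the Schwartz function whose slope is $\cH\mu_0(\cdot,2\ell)$. By \eqref{eq:K1} we can arrange that its linear evolution has slope within $e^{-c\sqrt\nu}\min\{1,1/r\}$ of $w_0$ up to time $t_1$. For the solution $v$ with nonlinearity $g_j/M_*$ we put
\[
v^s=w_0+\cH^sg_j(v),\qquad\omega_j(r)=1/\max\{r,\delta R_j\}.
\]

\begin{proposition}\label{prop:cubic}
Let a transversal chain of length $j$ be given. Suppose that $\mu_i=1_{Q_i}\phi_i(v^s)$ for $1\le i\le j$, as long as $v$ exists. Then $v$ exists up to time $S_j$, and
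\begin{equation}\label{eq:boot2}
|v-V_j|+|v^s-V_j|\le\delta^{3/2}\omega_j\qquad\text{for }t\le S_j .
\end{equation}
\end{proposition}

\begin{proof}
The solution decays rapidly in space, and \eqref{eq:boot2} holds initially. So it suffices to assume \eqref{eq:boot2} up to some time and to improve it by a factor $\frac12$. Write $\omega=\omega_j$.

By \eqref{eq:Vbound} we have $|v|\le C\omega$. Also $|g_j'(s)|\le C\nu^Ls^2$ and $r\omega\le1$. Lemma \ref{la:smooth}(i) therefore gives
\begin{equation}\label{eq:vs}
|v-v^s|\le e^{-c\sqrt\nu}\omega,\qquad|D^\alpha v^s|+|D^\alpha V_j|\le C_\alpha\nu^{L+1}\omega .
\end{equation}
The power of $\nu$ does not depend on $\alpha$. We interpolate between \eqref{eq:boot2} and \eqref{eq:vs} with $|\alpha|$ large, on the sets $[r/2,2r]\times[t-\nu^{-3}r^4,t]$. This yields
\begin{equation}\label{eq:interp}
|D^\alpha(v^s-V_j)|\le\delta^{1.45}\omega\qquad(|\alpha|\le61).
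\end{equation}
Replacing $g_j(v)$ by $g_j(v^s)$ costs $e^{-c\sqrt\nu}\omega$. Up to this error,
\begin{equation}\label{eq:error}
v^s-V_j=\pm\nu^L\,\cH^s\big((v^s)^3\big)+\cH^s\sum_{i=1}^j(1-1_{Q_i})\,\phi_i(v^s).
\end{equation}
By \eqref{eq:vs} and Lemma \ref{la:smooth}(ii), the first term is at most $C_k\nu^{4L+4-k}\omega$ for every $k$. It is therefore below $\delta^2\omega$.

The terms of the sum have disjoint supports. Near $\partial Q_i$ we have $V_j=V_{i-1}$, so $|v^s|<(1-\delta)A_i$ there by \eqref{eq:gap}. Thus the factor $1-1_{Q_i}$ creates no discontinuity. We split the $i$-th term by a smooth cutoff in $rA_i/\delta^{0.9}$ into two parts.

On the part where $rA_i\le2\delta^{0.9}$ we have $A_i\le2\delta^{0.9}\omega$. Hence $r^2|\phi_i|\le C\nu^3\delta^{1.7}\omega$, and these parts together contribute at most $C\nu^4\delta^{1.7}\omega$.

On the part where $rA_i\ge\delta^{0.9}$, the right side of \eqref{eq:interp} is at most $\delta^{0.55}A_i$. So \eqref{eq:level} holds wherever $||v^s|-A_i|\le\delta A_i$, and \eqref{eq:trans} holds there for $v^s$ up to a factor $2$. With the vector field $\mathcal X=|Dv^s|^{-2}Dv^s\cdot D$ we have
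\[
\varphi\Big(\frac{|v^s|-A_i}{\delta A_i}\Big)=(\delta A_i\,\mathcal X)^{60}\,\Psi\Big(\frac{|v^s|-A_i}{\delta A_i}\Big).
\]
We integrate by parts $60$ times. There are no boundary terms, since $\Phi^s$ vanishes for small times. By \eqref{eq:trans}, the derivatives of order $k\le60$ of the coefficients of $\mathcal X$ are $O(N^{-1}\delta^{-0.47(k+1)})$. By \eqref{eq:Ks}, each derivative $D$ of the kernel in the source variables costs a factor $\nu$. Since $N\ge A_i$, we gain $C(\nu\delta^{0.06})^{60}$ in total. On the support, $r^2A_i^3\le C\omega$. By Lemma \ref{la:basic}(i), these parts together contribute at most $C\nu^{64}\delta^{2.6}\omega$.

For large $B$ all contributions to \eqref{eq:error} are $o(\delta^{3/2})\omega$. With \eqref{eq:vs} this improves \eqref{eq:boot2}.
\end{proof}

\textbf{Proof of Theorem \ref{thm:cubic}.} The hypotheses of Proposition \ref{prop:cubic} hold for $j=0$. Suppose they hold for $j$, and let $v_j$ be the corresponding solution. The chain determines $Q_{j+1}$ and $A_{j+1}$. Define $\phi_{j+1}$ by \eqref{eq:g}, with $c_{j+1}$ still free, and put
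\[
\mu_{j+1}=1_{Q_{j+1}}\phi_{j+1}(v_j^s).
\]
On $Q_{j+1}$ we have $v_j^s=V_j+o(\delta)A_{j+1}$. By Lemma \ref{la:crest}, the measure $\mu_{j+1}$ is supported within distance $C\sqrt\delta$ of the crest in the variables $(\varrho,\tau)$. There $1-V_j/A_{j+1}$ equals a fixed positive definite quadratic form up to $o(\delta)$. We integrate in polar coordinates for this form, using $\int_{-\infty}^0\varphi=1$ and $\mathrm dr\dif t=\nu^{-9/2}R_j^5\dif\varrho\dif\tau$. The mass of $\mu_{j+1}$ is then comparable to
\[
c_{j+1}A_{j+1}^3\nu^{-9/2}R_j^5\asymp c_{j+1}\nu^{-2}R_{j+1}^2,
\]
and its variation is at most $\|\varphi\|_{L^1}+o(1)$ times its mass. So every $m_{j+1}\in[1,2]$ is realized by some $c_{j+1}\asymp\nu^{5/2}$. We choose it by Lemma \ref{la:sard}.

Before the box $Q_{j+1}$ opens, \eqref{eq:gap} and \eqref{eq:boot2} give $|v_j|<(1-\delta)A_{j+1}$. Up to that time the solution is therefore unaffected by $\phi_{j+1}$ and by all later ripples. Moreover, $\cH^s\psi(r,t)$ depends only on $\psi$ at times before $t-\nu^{-2}r^4/200$. For $r$ near $R_{j+1}$ this delay exceeds the duration of $Q_{j+1}$. Hence $v_{j+1}^s=v_j^s$ on $Q_1\cup\dots\cup Q_{j+1}$, and the hypotheses of Proposition \ref{prop:cubic} hold for $j+1$.

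The sum in \eqref{eq:g} is locally finite, so $g$ is smooth. The solution $v$ with nonlinearity $g/M_*$ exists for $t<T=\lim T_j<\infty$ and equals $v_{j+1}$ for $t\le T_{j+1}$. Let $j\ge1$ and $T_j\le t\le T_{j+1}$. From \eqref{eq:Vbound}, \eqref{eq:boot2} and $V_{j+1}(R_j,t)=(1+o(1))A_j$ we obtain
\[
r|v|\le C,\qquad\|v(t)\|_{L^\infty}\asymp_nR_j^{-1}\asymp_n(T-t)^{-1/4}.
\]

Finally, let $\gamma=(\nu^L/|M_*|)^{1/2}$. Then $\gamma v$ solves \eqref{eq:v} with
\[
f(s)=\frac{\gamma}{M_*}\,g(s/\gamma)=s^3\pm\nu^{-L}\gamma^3\sum_i\phi_i(s/\gamma).
\]
We have $|\phi_i^{(k)}(s)|\le C_k\nu^3\delta^{-1-k}|s|^{3-k}$. By the choice of $L$, the left side of \eqref{eq:close} is at most $C_k\nu^{-1}|s|^{3-k}$ for $k\le k_0$. Also $\gamma\le\nu^{L/2}2^{-n/8}$, so $C\gamma\le e^{-n/12}$ for large $n$. \qed

\end{document}
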